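\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title{The Optimal Exponent for Online Beck--Fiala\\ with Stochastic Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose $T$ elements are drawn one at a time from a known distribution, and each belongs to at most $d$ sets of a set system. Every element must be colored $+1$ or $-1$ when it arrives. How well can all the sets be kept balanced? For fixed $d\ge3$, the best known bound for general distributions was $O(\sqrt{\log T})$, which also holds for arbitrary unit vectors.

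We show that every distribution, on any number of sets, admits discrepancy $O_d((\log T)^{\alpha_d})$ at all times, where $\alpha_d=\frac{2^{d-1}-1}{2^d-1}$. This exponent is optimal for every $d$. We prove the same bound against an oblivious adversary, provided that each set meets at most $\exp((\log T)^{2/3})$ others. In that setting the bound is optimal up to a constant factor. The algorithms are not computationally efficient.
\end{abstract}

\section{Introduction}

The Beck--Fiala theorem~\cite{BF} says that a set system in which each element lies in at most $d$ sets has discrepancy less than $2d$. We study its online version. Let $\V$ be the set of vectors in $\{-1,0,1\}^n$ with at most $d$ nonzero entries. Vectors $v_1,\dots,v_T\in\V$ arrive in turn, and each receives an irrevocable sign $\chi_t\in\{\pm1\}$ on arrival. The \emph{discrepancy} is
\[
\max_{t\le T}\|x_t\|_\infty,\qquad\text{where } x_t=\chi_1v_1+\dots+\chi_tv_t .
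\]
Set systems correspond to vectors with entries in $\{0,1\}$.

An adaptive adversary can force discrepancy polynomial in $T$. Bansal and Spencer~\cite{BS} showed that much better bounds hold for random vectors with independent coordinates. Jiang, Kulkarni and Singla~\cite{JKS} treated sparse random vectors with \emph{correlated} coordinates, namely root-leaf paths in a tree, and applied them to geometric discrepancy and envy minimization. Polylogarithmic bounds for general distributions followed~\cite{BJSS,BJMSS,ALS}. This line of work led to the bound $O(\sqrt{\log T})$ for every fixed sequence of unit vectors~\cite{KRR,AA}. With real entries the exponent $1/2$ is optimal, even for i.i.d.\ vectors in the plane~\cite{BJSS}.

For set systems the picture is less clear. For the edge vectors $e_i-e_j$ of the carpool problem, the exponent is $1/3$~\cite{Ajtai,BPSS,Lei}. For $d\ge3$, Wengiel~\cite{Wen} proved a lower bound with exponent
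\[
\alpha_d=\frac{2^{d-1}-1}{2^d-1}\qquad\Big(\alpha_2=\frac13,\ \ \alpha_3=\frac37,\ \ \alpha_4=\frac7{15},\ \dots\Big)
\]
for uniformly random sparse vectors, and conjectured that the true exponent is $1/2$.
\begin{quote}
\emph{Is the square-root bound optimal for set systems of bounded degree? If not, what is the right exponent?}
\end{quote}

\subsection{Our Results}

Throughout, $d\ge2$ is fixed, all constants may depend on $d$, and $0<\delta\le1/2$. Our main result answers the question for stochastic arrivals. It makes no assumption on the distribution or on the dimension.

\begin{theorem}\label{thm:stoch}
For every distribution $\mu$ on $\V$ and all $T$ and $\delta$, there is a deterministic online algorithm that, on $T$ independent samples from $\mu$, has discrepancy $O\big((\log (T/\delta))^{\alpha_d}\big)$ with probability at least $1-\delta$.
\end{theorem}

In particular, taking $T=\lfloor e^n\rfloor$ shows that the conjecture of~\cite{Wen} is false for every $d\ge3$.

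The method also applies to an oblivious adversary, who fixes the sequence in advance. Say that a sequence has \emph{overlap at most $\Delta$} if each coordinate appears together with at most $\Delta$ other coordinates over the whole sequence. The algorithm is told $\Delta$, but not which pairs will appear.

\begin{theorem}\label{thm:obl}
Let $\Delta\ge2$ and $\ell=\log(T/\delta)$. There is a randomized online algorithm that, on every fixed sequence in $\V^T$ of overlap at most $\Delta$, has discrepancy
\[
O\Big(\ell^{\alpha_d}+\sqrt{\ell}\cdot\big(\tfrac{\log\Delta}{\ell}\big)^{2^{1-d}}\Big)
\]
with probability at least $1-\delta$. This is $O(\ell^{\alpha_d})$ when $\log\Delta\le\ell^{2/3}$.
\end{theorem}

Thus the square root can be beaten whenever the number of sets, or the size of each set, is $T^{o(1)}$. Both theorems have the best possible exponent.

\begin{theorem}\label{thm:lb}
The following hold with probability $1-o(1)$, for vectors in $\V\cap\{0,1\}^n$ with $n=O((\log T)^{1/3})$.
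\begin{enumerate}
\item[(a)] There is a distribution on which every online algorithm has discrepancy $\Omega((\log T/\log\log T)^{\alpha_d})$.
\item[(b)] There is a randomized oblivious adversary against which every online algorithm has discrepancy $\Omega((\log T)^{\alpha_d})$.
\end{enumerate}
\end{theorem}

The bound in (a), and the use of a radix construction to prove it, are due to Wengiel~\cite{Wen}. Part (b) adds the standard step of guessing the algorithm's signs~\cite{Ajtai,JKS}. We include a short proof for completeness. Our contribution is the two upper bounds.

\subsection{Applications to Tree Balancing and Envy}

In the tree balancing problem of~\cite{JKS}, points arrive at the leaves of a tree and every subtree must stay balanced. Suppose each arrival picks one leaf in each of $q$ trees of height $h$, from an arbitrary joint distribution. For constant $q$ and $h$, Theorem~\ref{thm:stoch} applies with $d=q(h+1)$, whatever the fan-outs and the correlations.

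Similarly, suppose i.i.d.\ items are divided online between two groups of agents with $0/1$ values, and each item is valued by at most $d$ agents. An agent's envy of the other group is at most the imbalance of the items that the agent values. So all agents have envy $O((\log T)^{\alpha_d})$ at all times, however their values are correlated.

\subsection{Our Approach via a Reference Distribution}

Our algorithm greedily minimizes a convex potential that is defined backwards in time. To bound this potential we average it over a \emph{reference distribution} concentrated in a cube of radius $O(k)$, where $k$ is the target discrepancy. The average does not increase if the reference distribution is spread out along every line parallel to the arriving vector. A Gaussian has this property, but its tails force $k\approx\sqrt{\log T}$. A Gaussian truncated to a smaller cube loses the property where two coordinates are both near the boundary. We repair this in two ways.

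\smallskip\noindent\textbf{Accounts.}
Coordinates with extreme values get marked, and a tuple of marked coordinates may move together through a private variable, which we call an account. Marks are rare, so few accounts are open at any coordinate. We use $d$ levels of marks, and optimizing their probabilities produces $\alpha_d$. This proves Theorem~\ref{thm:obl}.

\smallskip\noindent\textbf{An Escape Lemma.}
In high dimension a coordinate can have too many partners to share accounts with all of them. We therefore split each vector into classes of coordinates that often appear together, and use accounts only inside a class. Two classes may still pull in opposite directions. In that case we find many other arrivals that relieve one of them, and that lead to states of exponentially larger probability. The decrease of the potential on those arrivals and at those states pays for the conflict.

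\subsection{Further Related Work and Open Problems}

Altschuler and Tikhomirov obtained online discrepancy $O(\sqrt d)$ when $d$ is slightly larger than $\log T$~\cite{AT1}. They also settled the uniform sparse model for $T=\Theta(n)$~\cite{AT2}.

Our potential update is a version for functions of Banaszczyk's transform of convex bodies~\cite{Ban}, which was brought to the online setting in~\cite{KRR}. Nearly translation-invariant distributions on a cube are used in~\cite{SV,AT1,GFL}. Accounts extend the old idea of alternating the signs of repeated vectors~\cite{Bar,Ajtai}. Lemma~\ref{lem:bundles} is a weighted variant of F\"uredi's delta-system method~\cite{Fur}, and the Escape Lemma is in the spirit of canonical path arguments~\cite{JS}.

Several questions remain. Our algorithms use $T$, the first also uses $\mu$, and we do not know how to make them efficient. A factor $(\log\log T)^{\alpha_d}$ separates Theorems~\ref{thm:stoch} and~\ref{thm:lb}(a). We also do not know whether the overlap condition in Theorem~\ref{thm:obl} can be removed for $d\ge3$.

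\subsection{Roadmap}
Section~\ref{sec:pot} reduces Theorem~\ref{thm:stoch} to the existence of a reference distribution. Section~\ref{sec:ref} constructs this distribution and proves Theorem~\ref{thm:obl}. Section~\ref{sec:escape} proves the Escape Lemma and completes Theorem~\ref{thm:stoch}. Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}.

\section{A Convex Potential}\label{sec:pot}

We use a real parameter $N\ge N_0$, where $N_0$ is a large constant chosen last, and an integer $k\ge N^{2^{d-1}-1}$. Put $L=Nk^2$. Lipschitz constants refer to the $\ell_1$ norm. For convex $\Psi:\mathbb R^n\to\mathbb R$ define
\[
(\Psi*v)(x)=\min_{|s|\le2}\ \max\big\{\Psi(x+(s-1)v),\ \Psi(x+(s+1)v)\big\}.
\]

\begin{fact}\label{fact:star}
The function $\Psi*v$ is convex, it is $M$-Lipschitz if $\Psi$ is, and $(\Psi*v)(x)\ge\min_\pm\Psi(x\pm v)$.
\end{fact}
\begin{proof}
Partial minimization of a jointly convex function preserves convexity. Minima and maxima preserve Lipschitz constants. Finally, $[s-1,s+1]$ contains $1$ or $-1$, and a convex function on an interval is largest at an endpoint.
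\end{proof}

For a threshold $B$ let $\Phi(x)=\sum_i(|x(i)|-B)_+$. Most of the paper is devoted to the next lemma.

\begin{lemma}[Reference Lemma]\label{lem:ref}
Let $\mu$ be supported on vectors of $\V$ with exactly $d$ nonzero entries, and let each of its atoms have mass at least $e^{-L}$. There are $B=O(k)$ and a mean-zero random vector $Y\in\mathbb Z^n$ such that $\E\Phi(3Y)=O(kn^de^{-L})$ and, for every convex $M$-Lipschitz $\Psi$,
\[
\E_{v\sim\mu}\,\E(\Psi*v)(3Y)\le\E\Psi(3Y)+O(Me^{-L}).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:stoch} using the Reference Lemma}

Let $\ell=\log(T/\delta)$, $N=\max\{N_0,\ell^{1/(2^d-1)}\}$ and $k=\lceil C\sqrt{\ell/N}\rceil$, for a large constant $C$. Then $k=O(\ell^{\alpha_d})$ and $L\ge C^2\ell\ge N^{2^d-1}$, so $k\ge N^{2^{d-1}-1}$.

We first simplify $\mu$. Let $q_i=\p[v(i)\ne0]$, so that $\sum_iq_i\le d$. Ignore the coordinates with $q_i\le\delta/(4dT^2)$. With probability at least $1-\delta/4$, none of them is touched twice. At most $4d^2T^2/\delta$ coordinates remain. Using $d$ dummy coordinates, pad every vector to exactly $d$ nonzero entries. Now $\log n=O(\ell)$. The probability that an atom of mass less than $e^{-L}$ ever arrives is at most $T(2n)^de^{-L}\le\delta/4$. So we may condition $\mu$ on the other atoms and apply Lemma~\ref{lem:ref}.

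Define the potentials
\[
\Psi_T=\Phi,\qquad \Psi_{t-1}=\Phi+\E_{v\sim\mu}[\Psi_t*v].
\]
They are convex and $(T+1)$-Lipschitz. The algorithm chooses $\chi_t$ to minimize $\Psi_t(x_{t-1}+\chi_tv_t)$.

By Fact~\ref{fact:star}, $\E\Psi_t(x_t)\le\E\Psi_{t-1}(x_{t-1})-\E\Phi(x_{t-1})$. We sum over $t$, apply Jensen's inequality, and then apply Lemma~\ref{lem:ref} $T$ times:
\begin{equation}\label{eq:chain}
\sum_{t=0}^T\E\Phi(x_t)\ \le\ \Psi_0(0)\ \le\ \E\Psi_0(3Y)\ \le\ (T+1)\,\E\Phi(3Y)+O(T^2e^{-L})\ \le\ \frac\delta2 .
\end{equation}
If $\|x_t\|_\infty\ge B+1$ then $\Phi(x_t)\ge1$, so Markov's inequality finishes the proof.\qed

\subsection{One Step of the Potential}

Given $\Psi$, write $f(x)=\Psi(3x)$ and $\nabla_vf(x)=f(x+v)-f(x)$.

\begin{lemma}\label{lem:line}
Let $Y\in\mathbb Z^n$ be integrable with law $\pi$, and let $v\in\V$. Suppose that $b\ge0$ is summable and that, for all $x$,
\begin{equation}\label{eq:wide}
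\pi(x)\le\tfrac13\Big(\sqrt{\pi(x+v)}+\sqrt{\pi(x-v)}\Big)^2+b(x).
\end{equation}
Then every convex Lipschitz $\Psi$ satisfies
\[
3\,\E\big[(\Psi*v)(3Y)-\Psi(3Y)\big]\le\sum_x\Big(2b(x)-\tfrac13\min\{\pi(x),\pi(x+v)\}\Big)|\nabla_vf(x)|.
\]
\end{lemma}
\begin{proof}
Fix $x$. Let $g_\pm=f(x\pm v)-f(x)$ and $J(x)=3[(\Psi*v)(3x)-\Psi(3x)]$. Convexity gives $g_++g_-\ge0$, and $\Psi(3x\pm tv)\le f(x)+tg_\pm/3$ for $0\le t\le3$.

If $g_+<0$, the choice $s=2$ gives $J(x)\le g_+$. Likewise $J(x)\le g_-$ if $g_-<0$.

Otherwise both are nonnegative. Choose $s\in[-1,1]$ with $(1+s)g_+=(1-s)g_-$. This gives $J(x)\le H$, where $H=2g_+g_-/(g_++g_-)$, read as $0$ if both vanish. We have $H\le2g_+$. By Cauchy--Schwarz, $(\sqrt a+\sqrt{a'})^2H\le2(ag_++a'g_-)$ for $a,a'\ge0$. So \eqref{eq:wide} yields
\[
\pi(x)J(x)\le\tfrac23\pi(x+v)g_++\tfrac23\pi(x-v)g_-+2b(x)|\nabla_vf(x)|.
\]

Now sum over $x$, and group the terms without $b$ by pairs $\{x,x+v\}$ on which $f$ is not constant. The endpoint $y$ with the larger value of $f$ contributes $-\pi(y)|\nabla_vf(x)|$. The other endpoint contributes at most $\frac23\pi(y)|\nabla_vf(x)|$. The lemma follows.
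\end{proof}

\section{The Reference Distribution}\label{sec:ref}

Let $N_1=N$ and $N_j=N^{2^{j-2}}$ for $2\le j\le d+1$. Put $F_j=Nk/N_j$ and $F=F_d$. Direct calculation gives
\begin{equation}\label{eq:par}
k=F_1=F_2\ge\dots\ge F_{d+1}\ge1,\qquad F\ge N,\qquad F^2\ge Nk,\qquad N_2\cdots N_j=\frac{k}{F_{j+1}}\quad(1\le j\le d).
\end{equation}
Let $\theta=1/(10d)$ and $p_j=\exp(-\theta kF_j/4)$. Fix a graph $\Gamma$ on the coordinates whose maximum degree $\Delta$ satisfies
\begin{equation}\label{eq:deg}
\Delta\le p_d^{-1/2}=\exp\big(kF/(80d)\big).
\end{equation}

\subsection{Cells and Accounts}

A \emph{cell} is a pair $(i,j)$ of a coordinate $i$ and a level $j\in[d]$. An \emph{account of length $j\in[d]$} is an ordered tuple $(a_1,\dots,a_j)$ of distinct, pairwise adjacent coordinates, together with signs $\eta_1,\dots,\eta_j$. Its \emph{direction} is $u_a=\sum_r\eta_re_{a_r}$. We sample a \emph{state} $s$ as follows, making all choices independently.
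\begin{enumerate}
\item Mark each cell $(i,j)$ with probability $p_j$.
\item Give each cell an integer value $y_{ij}\in[-2k,2k]$. The value of a marked cell is uniform. An unmarked cell takes value $y$ with probability proportional to $\exp(-\theta F_jy^2/(2k))$.
\item An account is \emph{open} if the cell $(a_r,r)$ is marked for every $r$. Give each open account of length $j$ an integer value $z_a$ with $|z_a|\le20dF_{j+1}$, with probability proportional to $\exp(-\theta z_a^2/2)$.
\end{enumerate}
Let $w(s)$ be the probability of $s$, with $w(s)=0$ if some value is out of range. Define
\[
X(s)=\sum_{i,j}y_{ij}e_i+\sum_{a\text{ open}}z_au_a,\qquad Y=X(s)+Z .
\]
Here $Z\in\mathbb Z^n$ is independent of $s$, and $\p[Z=x]$ is proportional to $e^{-\gamma\|x\|_1}$. The rate $\gamma\ge1$ is a small constant multiple of $Nk$, fixed in Section~\ref{sec:escape}. Put $\Lambda=e^{d\gamma}$. Translation by a vector of $\V$ changes the point probabilities of $Z$, and hence those of $Y$, by a factor of at most $\Lambda$. By symmetry, $\E Y=0$.

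Call a coordinate $i$ \emph{crowded} if, for some $j$, it has more than $80dN_j$ neighbors whose level-$j$ cell is marked. Call a cell \emph{overheated} if it is unmarked and $|y_{ij}|>k$.

\begin{lemma}\label{lem:size}
\emph{(a)} Each coordinate is crowded with probability at most $de^{-L}$.

\emph{(b)} For some $B=O(k)$ not depending on $\Gamma$, we have $\E\Phi(3Y)=O(kn^de^{-L})$.

\emph{(c)} For every cell $(i,j)$ and every $x$,
\[
\p[Y=x,\ (i,j)\text{ is overheated},\ i\text{ is not crowded}]\le\frac{\p[Y=x]}{100d^2}.
\]
\end{lemma}
\begin{proof}
(a) By \eqref{eq:deg}, $\Delta p_j\le\exp(-kF_j/(80d))$. So level $j$ makes $i$ crowded with probability at most $(\Delta p_j)^{80dN_j}\le e^{-kF_jN_j}=e^{-L}$.

(b) Suppose $i$ is not crowded. Whatever the marks of $i$ itself, the number of open accounts of length $j$ that contain $i$ is at most
\begin{equation}\label{eq:count}
2^j\sum_{r\le j}\ \prod_{r'\le j,\,r'\ne r}80dN_{r'}=O(N_2\cdots N_j)=O(k/F_{j+1}).
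\end{equation}
Each has value $O(F_{j+1})$, so $|X(i)|\le B_0$ for some $B_0=O(k)$. In all cases $|X(i)|=O(kn^{d-1})$. Also $\E(|Z(i)|-L/\gamma)_+=O(e^{-L})$. Take $B=3(B_0+L/\gamma)=O(k)$ and use (a).

(c) Take a state in which $(i,j)$ is overheated and $i$ is not crowded. Mark the cell, keep its value, and give value $0$ to all newly opened accounts. This map is injective and preserves $X$. The cell's factor in $w(s)$ was at most $p_j^2$, and becomes $p_j/(4k+1)$. By \eqref{eq:count} there are $O(k)$ new accounts, and each takes value $0$ with probability $\Omega(1)$. So the weight is multiplied by at least $\exp(\theta kF_j/4-O(k))$. This exceeds $100d^2$, since $F_j\ge N\ge N_0$.
\end{proof}

\subsection{Shifting a State}

Let $v\in\V$ come with a partition of its support into \emph{classes}, each a clique of $\Gamma$. Fix a state $s$ and a class $C$. Let $a_1$ be the smallest coordinate of $C$ whose level-$1$ cell is marked. Let $a_2$ be the smallest remaining coordinate whose level-$2$ cell is marked, and continue until no choice is possible. Say that $j\ge0$ coordinates are chosen, and call the others \emph{free}.

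The level-$(j+1)$ cell of each free coordinate is unmarked. If $j\ge1$, then $(a_1,\dots,a_j)$ with the signs of $v$ is an open account, and we write $z$ for its value. If $j=0$, put $z=0$.

To \emph{shift $C$ by $t$}, add $t$ to this account if it exists, and add $tv(i)$ to $y_{i,j+1}$ for each free $i$. Define the \emph{slope} of $C$ as
\[
\sigma_C=z+\frac{F_{j+1}}k\sum_{i\text{ free}}v(i)\,y_{i,j+1}.
\]
The shift adds $t\kappa_C$ to the slope, where $0\le\kappa_C\le|C|$ depends only on the marks. If all values stay in range, it multiplies the weight by
\begin{equation}\label{eq:ratio}
\exp\big(-\theta(t\sigma_C+t^2\kappa_C/2)\big).
\end{equation}
If no coordinate of $C$ has an overheated cell, then
\begin{equation}\label{eq:slope}
|\sigma_C-z|\le dF_{j+1}.
\end{equation}
Note that $F_{j+1}\ge F$ whenever $|C|<d$.

Let $s\pm v$ be the state obtained by shifting every class of $v$ by $\pm1$. Different classes use different variables, and $X(s\pm v)=X(s)\pm v$. The maps $s\mapsto s\pm v$ are injective, because they preserve the marks and are translations once the marks are fixed.

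\begin{defn}
A state $s$ is \emph{stuck at $v$} if no coordinate of $v$ has an overheated cell and
\[
\big(\sqrt{w(s+v)}+\sqrt{w(s-v)}\big)^2<3.8\,w(s).
\]
\end{defn}

\begin{lemma}\label{lem:stuck}
If $s$ is stuck at $v$, then $v$ has at least two classes with $|\sigma_C|\ge F$.
\end{lemma}
\begin{proof}
If both $s+v$ and $s-v$ are in range, then \eqref{eq:ratio} and the AM--GM inequality bound the left side of the definition below by $4e^{-\theta d/2}w(s)>3.8\,w(s)$. So one of them is out of range.

The cells that move have $|y|\le k$ and stay in range. Hence some class $C$ has $|z|>20dF_{j+1}-1$. By symmetry assume $z>0$. Then \eqref{eq:slope} gives $\sigma_C\ge18dF_{j+1}$.

Suppose that every other class, if there is any, has slope less than $F$ in absolute value. Then $s-v$ is in range by \eqref{eq:slope}, and the slopes sum to at least $17d$. So $w(s-v)\ge e^{1.65}w(s)>3.8\,w(s)$, a contradiction. Thus a second class has $|\sigma|\ge F$. In particular $|C|<d$, so $\sigma_C\ge F$ as well.
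\end{proof}

\begin{lemma}\label{lem:step}
Every convex $M$-Lipschitz $\Psi$ satisfies
\[
3\,\E\big[(\Psi*v)(3Y)-\Psi(3Y)\big]\le4\,\E\big[\one_{s\text{ stuck at }v}\,|\nabla_vf(Y)|\big]-\frac{\E|\nabla_vf(Y)|}{3\Lambda}+O(Me^{-L}).
\]
\end{lemma}
\begin{proof}
Let $\pi$ be the law of $Y$. Call $s$ \emph{bad} if it is stuck at $v$ or some coordinate of $v$ is crowded. Consider the outcomes $(s,Z)$ with $Y=x$ and $s$ not bad. By Lemma~\ref{lem:size}(c), those with an overheated cell at a coordinate of $v$ have mass at most $0.01\pi(x)$.

All the others satisfy $3.8\,w(s)\le(\sqrt{w(s+v)}+\sqrt{w(s-v)})^2$. Multiply by the probability of $Z$ and sum. By injectivity of the shifts and Cauchy--Schwarz,
\[
0.99\,\pi(x)\le\tfrac1{3.8}\Big(\sqrt{\pi(x+v)}+\sqrt{\pi(x-v)}\Big)^2+\p[Y=x,\ s\text{ bad}].
\]
So \eqref{eq:wide} holds with $b(x)=2\,\p[Y=x,\ s\text{ bad}]$. Apply Lemma~\ref{lem:line}, using $\pi(x+v)\ge\pi(x)/\Lambda$. Crowded coordinates contribute $O(Me^{-L})$, by Lemma~\ref{lem:size}(a) and the bound $|\nabla_vf|\le3dM$.
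\end{proof}

\subsection{Proof of Theorem~\ref{thm:obl}}

Renaming coordinates in order of appearance, we may assume $n,\Delta\le dT$. For a large constant $C$ take
\[
N=\max\Big\{N_0,\ \min\big\{\ell^{1/(2^d-1)},\ (\ell/\log\Delta)^{2^{2-d}}\big\}\Big\},\qquad k=\big\lceil C\sqrt{\ell/N}\,\big\rceil.
\]
Then $k$ is within the claimed bound, and $L\ge C^2\ell\ge N^{2^d-1}$. Condition \eqref{eq:deg} holds because $kF=L/N_d$ and $N_d=O(\ell/\log\Delta)$.

There are finitely many sequences and deterministic algorithms. By the minimax theorem, it suffices to succeed against each known distribution on sequences of overlap at most $\Delta$. We use the greedy algorithm for the history-dependent potentials
\[
\Psi_T=\Phi,\qquad\Psi_{t-1}=\Phi+\E[\Psi_t*v_t\mid v_1,\dots,v_{t-1}].
\]
Let $\Gamma_t$ join the coordinates that have appeared together by time $t$, and let $Y_t$ be its reference vector. Adding edges only adds accounts, and their values have conditional mean zero. So $Y_{t-1}$ and $Y_t$ can be coupled with $\E[Y_t\mid Y_{t-1}]=Y_{t-1}$.

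Treat the support of $v_t$ as a single class in $\Gamma_t$. By Lemma~\ref{lem:stuck}, no state is stuck at $v_t$. For each fixed $v_1,\dots,v_t$, Jensen's inequality and Lemma~\ref{lem:step} now give
\[
\E(\Psi_t*v_t)(3Y_{t-1})\le\E(\Psi_t*v_t)(3Y_t)\le\E\Psi_t(3Y_t)+O(Te^{-L}).
\]
Averaging over histories and using Lemma~\ref{lem:size}(b), we obtain $\sum_t\E\Phi(x_t)\le\delta/2$ as in \eqref{eq:chain}. The last claim of the theorem follows from $2^{1-d}/3\ge\frac12-\alpha_d$.\qed

\section{Escaping from Stuck States}\label{sec:escape}

Let $\mu$ be as in Lemma~\ref{lem:ref}. We choose the classes using the following decomposition, which is proved in Section~\ref{sec:bundles}.

\begin{lemma}\label{lem:bundles}
There is a constant $C_0$ such that the following holds for every $K\ge L^{C_0}$. One can partition the support of each atom of $\mu$ into classes, and find an indexed family of sets of atoms, called \emph{bundles}, with these properties.
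\begin{enumerate}
\item[(i)] Each bundle has a \emph{core} $Q\subseteq[n]$ and a \emph{head} $A\subseteq Q$. The bundles containing $v$ correspond one-to-one, through their heads, to the classes of $v$. We define the \emph{rank} of a class of $v$ as the size of the corresponding core.
\item[(ii)] The members of a bundle agree on $Q$, which is a union of classes. These classes and their ranks are the same for all members. Those other than the head have rank less than $|Q|$.
\item[(iii)] For each bundle $\B$ and each $i\notin Q$, we have $\mu\{v\in\B:v(i)\ne0\}\le\mu(\B)/K$.
\item[(iv)] The graph $\Gamma$ joining coordinates that share a class has maximum degree at most $K^{C_0}$.
\end{enumerate}
\end{lemma}

Take $K=e^{c_1Nk}$ with $c_1=1/(80dC_0)$. Then $K\ge L^{C_0}$ for large $N_0$, and \eqref{eq:deg} holds since $F\ge N$. We build $Y$ from this graph $\Gamma$.

Put $\tau_r=(8d)^{r-d}F$ for $0\le r\le d$, and $m=\lfloor\tau_0\rfloor$. Call a coordinate $i$ \emph{quiet} if the cell $(i,1)$ is unmarked and $|y_{i1}|\le\tau_0$. These events are independent. By \eqref{eq:par}, each fails with probability at most
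\[
\varepsilon_1=p_1+(4k+1)e^{-\theta\tau_0^2/2}=e^{-\Omega(Nk)}.
\]
Choose a constant $c_2>0$ small enough that $\varepsilon=e^{-c_2Nk}$ satisfies
\begin{equation}\label{eq:eps}
2d\varepsilon_1+L/K\le\varepsilon\qquad\text{and}\qquad e^{-m\tau_0/2}\le\varepsilon
\end{equation}
for all large $N$. Set $\gamma=c_2Nk/(4d)$, so that $\Lambda=\varepsilon^{-1/4}$. Since $m\le k$, for large $N_0$ we also have
\begin{equation}\label{eq:eps2}
m\varepsilon+\frac{m^2d}K\le\frac12\qquad\text{and}\qquad d(4+8\Lambda^2m)\varepsilon\le\frac1{12\Lambda}.
\end{equation}

A member of a bundle is \emph{rough} in $s$ if one of its coordinates outside the core is not quiet. The bundle $\B$ is \emph{noisy} in $s$ if its rough members have mass more than $\varepsilon\mu(\B)$.

\begin{lemma}[Escape Lemma]\label{lem:escape}
Let $v\sim\mu$ be independent of $(s,Z)$. Let $G$ be the event that $s$ is stuck at $v$ and no bundle containing $v$ is noisy. Then every Lipschitz $f$ satisfies
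\[
\E\big[\one_G\,|\nabla_vf(Y)|\big]\le\frac1{12\Lambda}\,\E|\nabla_vf(Y)|.
\]
\end{lemma}

\subsection{Proof of the Reference Lemma using the Escape Lemma}

Fix a bundle $\B$. For $i\notin Q$ let $q_i=\mu\{v\in\B:v(i)\ne0\}/\mu(\B)$. Then $q_i\le1/K$ and $\sum_iq_i\le d$. The rough fraction of $\B$ is at most $R=\sum_{i\notin Q}q_i\one_{i\text{ not quiet}}$. By independence, $\E e^{KR}\le e^{2dK\varepsilon_1}$. So by \eqref{eq:eps} and Markov's inequality, $\B$ is noisy with probability at most $e^{-L}$.

Each $v$ lies in at most $d$ bundles. Hence replacing the stuck event by $G$ in Lemma~\ref{lem:step} costs only $O(Me^{-L})$. Average that lemma over $v\sim\mu$. By Lemma~\ref{lem:escape}, the two gradient terms then have a nonpositive sum. Together with Lemma~\ref{lem:size}(b), this proves Lemma~\ref{lem:ref}.\qed

\subsection{Proof of the Escape Lemma}

We assign each stuck pair $(s,v)$ to a bundle. Members of that bundle give short paths from $s$ to much heavier states. We then move the gradient along these paths.

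\medskip\noindent\textbf{Step 1: choosing a bundle.}
Call a class of rank $r$ \emph{steep} if $|\sigma_C|\ge\tau_r$. Call a bundle \emph{charged} in $s$ if all of the following hold:
\begin{itemize}
\item $|Q|<d$ and the bundle is not noisy;
\item no coordinate of $Q$ has an overheated cell;
\item the head is steep, and no other class inside $Q$ is steep.
\end{itemize}
By (ii), this does not depend on the choice of a member.

Suppose $G$ holds. By Lemma~\ref{lem:stuck}, $v$ has two steep classes. Take a steep class of least rank, and let $\B$ be its bundle. The other classes in its core have smaller rank, so they are not steep. A second steep class therefore lies outside the core.

A class of quiet coordinates has $|\sigma_C|\le d\tau_0<\tau_1$, so it is not steep. Hence $\B$ is charged, and $v$ is a rough member of $\B$.

\medskip\noindent\textbf{Step 2: paths to heavier states.}
Let $\B$ be charged in $s$, with head $A$ and $r=|Q|$. Put $\eta=-\operatorname{sign}\sigma_A$. Draw $u_1,\dots,u_m$ independently from $\mu$ conditioned on $\B$. Let $E_s$ be the event that none of them is rough and that their supports are pairwise disjoint outside $Q$. By (iii) and \eqref{eq:eps2}, $\p[E_s]\ge1/2$.

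Define $s_0=s$ and $s_h=s_{h-1}+\eta u_h$. We claim that, on $E_s$,
\begin{equation}\label{eq:heavier}
w(s_h)\ge e^{\tau_0/2}\,w(s_{h-1})\qquad(1\le h\le m).
\end{equation}

First we check that all values stay in range. Each cell that moves starts with $|y|\le k$ and moves by at most $m\le k$. Classes outside $Q$ are quiet and use no account. Consider an account of length $j$ used by a class inside $Q$. Since $|Q|<d$, we have $m\le F\le F_{j+1}$. If $|z|\le2dF_{j+1}$, the account stays in range. Otherwise \eqref{eq:slope} shows that the class is steep and that $z$ has the sign of its slope. This class is then the head, and $z$ moves towards zero.

Next we bound the weights. In state $s$, the classes inside $Q$ satisfy
\[
\eta\sum_{C\subseteq Q}\sigma_C\le-\tau_r+d\tau_{r-1}=-\tfrac78\tau_r.
\]
Each step increases this quantity by at most $d$. The cells of $u_h$ outside $Q$ have not yet moved, so their classes contribute at most $d\tau_0$. By \eqref{eq:ratio}, and since $dm\le d\tau_0\le\tau_r/8$,
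\[
\log\frac{w(s_h)}{w(s_{h-1})}\ge\theta\big(\tfrac78\tau_r-d\tau_0-dh\big)\ge\tfrac58\theta\tau_1=\frac{\tau_0}2 .
\]
This proves \eqref{eq:heavier}. In particular, \eqref{eq:eps} gives $w(s)\le\varepsilon\,w(s_m)$.

\medskip\noindent\textbf{Step 3: moving the gradient.}
Let $D_v(x)=\E_Z|\nabla_vf(x+Z)|$. For $u\in\V$ we have $D_v(x+u)\le\Lambda D_v(x)$. The triangle inequality around the parallelogram spanned by $u$ and $v$ gives
\[
D_v(x)\le D_v(x+u)+D_u(x)+D_u(x+v).
\]
Also $D_{-u}(x)=D_u(x-u)\le\Lambda D_u(x)$. Therefore $D_v(x)\le D_v(x\pm u)+2\Lambda^2D_u(x)$.

Write $D_v(s)$ for $D_v(X(s))$. Apply the last inequality along the path of Step~2, and average over $E_s$:
\begin{equation}\label{eq:path}
D_v(s)\le2\,\E_{u_1,\dots,u_m}\Big[\one_{E_s}\Big(D_v(s_m)+2\Lambda^2\sum_{h=1}^mD_{u_h}(s_{h-1})\Big)\Big].
\end{equation}

Fix $\B$, and let $\mathcal D_\B=\sum_{v\in\B}\mu(v)\sum_sw(s)D_v(s)$. Multiply \eqref{eq:path} by $w(s)\mu(v)$. Sum over the states $s$ in which $\B$ is charged, and over the members $v$ that are rough in $s$. For fixed $u_1,\dots,u_m$ and each of the two values of $\eta$, every map $s\mapsto s_h$ is injective.

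For the first term we use $w(s)\le\varepsilon w(s_m)$ and extend the sum to all $v\in\B$. It contributes at most $4\varepsilon\mathcal D_\B$.

The remaining terms do not depend on $v$, and the rough members have mass at most $\varepsilon\mu(\B)$. Using $w(s)\le w(s_{h-1})$, these terms contribute at most
\[
8\Lambda^2\varepsilon\,\mu(\B)\sum_{h=1}^m\E_{u_h}\sum_sw(s)D_{u_h}(s)=8\Lambda^2m\varepsilon\,\mathcal D_\B .
\]
By (i), $\sum_\B\mathcal D_\B\le d\,\E|\nabla_vf(Y)|$. So Step~1 gives
\[
\E\big[\one_G|\nabla_vf(Y)|\big]\le d(4+8\Lambda^2m)\varepsilon\cdot\E|\nabla_vf(Y)|,
\]
and \eqref{eq:eps2} finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:bundles}}\label{sec:bundles}

Write each atom as the $d$-tuple of its signed coordinates, in increasing order of coordinate. Let $P$ be a set of atoms and $I\subseteq[d]$ a nonempty set of positions. An \emph{$I$-fiber} of $P$ is a maximal subset whose members agree in the positions $I$.

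\medskip\noindent\textbf{Regular parts.}
Let $\lambda_0=(2L+1)^{2^d}$ and $\lambda=2^{d+2}\lambda_0$. Call $P$ \emph{regular} if for each $I$ there is a number $m_I$ such that all its $I$-fibers have mass in $[m_I,\lambda m_I]$. We claim that every nonempty set $S$ of atoms has a regular subset of mass at least $\mu(S)/(2\lambda_0)$.

All fiber masses lie in $[e^{-L},1]$. By pigeonhole, there are numbers $M_I$ and a set $S'\subseteq S$ of mass at least $\mu(S)/\lambda_0$ such that each $I$-fiber of $S$ meeting $S'$ has mass in $[M_I,2M_I)$. There are at most $\mu(S)/M_I$ such fibers.

Starting from $S'$, repeatedly delete any $I$-fiber of the current set whose mass is below $m_I=M_I/(2^{d+1}\lambda_0)$. Each fiber is deleted at most once, so the total loss is at most $\mu(S)/(2\lambda_0)$. What remains is regular, which proves the claim. Iterating it partitions the atoms into at most $\lambda L$ regular parts.

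\medskip\noindent\textbf{Classes and bundles.}
Fix a part $P$. For positions $a,b$, let $\nu(a,b)$ be the largest number of $\{a,b\}$-fibers inside one $\{a\}$-fiber. Then $\nu(a,a)=1$ and $\nu(a,c)\le\nu(a,b)\nu(b,c)$. There are only $d^2$ such numbers. So for some $H=K^{(4d)^r}$ with $0\le r\le d^2$, none of them lies in $(H,H^{4d}]$.

It follows that the relation $\nu(a,b)\le H$ is reflexive and transitive. Let $I_a=\{b:\nu(a,b)\le H\}$. Put positions $a$ and $b$ in the same class if $I_a=I_b$. This defines the classes of every $v\in P$.

For each class of positions, with representative $a$, declare each $I_a$-fiber of $P$ to be a bundle. Its core consists of the coordinates in positions $I_a$. Its head consists of those in the class of $a$. Property (i) holds by construction. Property (ii) holds because $b\in I_a$ implies $I_b\subseteq I_a$.

For (iii), let $b\notin I_a$. Some $\{a\}$-fiber contains more than $H^{4d}$ of the $\{a,b\}$-fibers, so $H^{4d}m_{\{a,b\}}\le\lambda m_{\{a\}}$. Each $\{a\}$-fiber is a union of at most $H^d$ of the $I_a$-fibers, so $m_{\{a\}}\le\lambda H^dm_{I_a}$. The members of a bundle $\B$ with a given entry in position $b$ lie in one $\{a,b\}$-fiber. Their mass is therefore at most
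\[
\lambda m_{\{a,b\}}\le\lambda^3H^{-3d}\mu(\B).
\]
Summing over positions and signs gives (iii), provided $C_0$ is large.

For (iv), fix a coordinate. For each part, position and sign, it shares a class with at most $dH$ other coordinates. Its degree is thus at most $2d^2\lambda LH\le K^{C_0}$ for large $C_0$.\qed

\section{Lower Bounds}\label{sec:lb}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $N\ge2$ be an integer. For $1\le r\le d-1$ put $b_r=N^{2^{d-1-r}}$ and $s_r=b_1\cdots b_r$, with $s_0=1$. Let $k=s_{d-1}=N^{2^{d-1}-1}$. Then $b_rs_r=Nk$ for every $r$. Each integer $0\le t<k$ has a unique expansion $t=\sum_rt_rs_{r-1}$ with $0\le t_r<b_r$.

We use a coordinate $0$, and a coordinate $(r,c)$ for each $r$ and each $0\le c<b_r$. Define
\[
v^{(t)}=e_0+\sum_re_{(r,t_r)},\qquad h=\lfloor k/2\rfloor,\qquad W(x)=(x(0)+h)^2-2\sum_{r,c}c\,s_{r-1}\,x(r,c).
\]
Suppose $\|x\|_\infty<h$. Then $|W(x)|\le dNk^2$, and $t=x(0)+h$ lies in $[0,k)$. If $v^{(t)}$ arrives and receives either sign $\chi$, then $W$ changes by $(2\chi t+1)-2\chi t=1$. So an adversary who always presents this vector forces $\|x\|_\infty\ge h$, from any starting point, within $m=2dNk^2+1=\Theta(k^{1/\alpha_d})$ steps.

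Divide time into blocks of $m$ steps. For (a), draw every $t$ uniformly and independently. Whatever the past, a block follows the forcing strategy with probability at least $k^{-m}$.

For (b), start each block at a uniform $t$, and then change $t$ by independent uniform steps $\pm1$ modulo $k$. Each step is independent of the sign just chosen by the algorithm. So a block follows the strategy with conditional probability at least $2^{-m}/k$.

In each case take the largest $N$ for which this probability is at least $T^{-1/2}$. Then some block succeeds with probability $1-o(1)$. We have $m=\Theta(\log T/\log\log T)$ in (a) and $m=\Theta(\log T)$ in (b), while $h=\Theta(m^{\alpha_d})$. The number of coordinates is at most $db_1=O(m^{1/3})$.
\end{proof}

\end{document}
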